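# A short proof of the Conti–Terracini–Verzini theorem on optimal spectral partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti, Terracini and Verzini proved that $\sum_i\lambda_1(\omega_i)^p$ attains its minimum among $k$-tuples of disjoint, connected, open subsets of a bounded domain, and that the eigenfunctions satisfy two differential inequalities. We give a short proof for all $p>0$ at once, using only basic Sobolev space theory and the mean value inequality. As complements, we give short proofs of interior Lipschitz continuity and of their characterization of the first Fučík curve.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a nonempty bounded open set, and let $k\ge2$ and $0<p<\infty$. Let $\mathcal P_k$ be the set of $k$-tuples of pairwise disjoint, nonempty, connected, open subsets of $\Omega$. Write $\lambda_1(\omega)$ for the first Dirichlet eigenvalue of $\omega$. Functions in $H^1_0(\omega)$ are extended by zero. For a $k$-tuple of functions, put
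$$\hat u_i=u_i-\sum_{j\ne i}u_j .$$

**Theorem A.** *The functional $\frac1k\sum_i\lambda_1(\omega_i)^p$ attains its minimum on $\mathcal P_k$. Let $(\omega_i)$ be any minimizer, let $\mu_i=\lambda_1(\omega_i)$, and let $\phi_i\ge0$ be the $L^2$-normalized first eigenfunction of $\omega_i$. Then the functions $u_i=\mu_i^{(p-1)/2}\phi_i$ satisfy, as distributions in $\Omega$,*
$$-\Delta u_i\le\mu_iu_i, \tag{I}$$
$$-\Delta\hat u_i\ge\mu_iu_i-\sum_{j\ne i}\mu_ju_j. \tag{II}$$

This contains the main theorem of Conti, Terracini and Verzini [1, Theorem 1.1], where $\Omega$ is also assumed to be connected and to have a regular boundary.

### Previous proofs

A relaxed minimizer is easy to find, and existence among quasi-open sets goes back to Bucur, Buttazzo and Henrot [3]. The work lies in proving (II) and in obtaining *open* sets.

In [1], the inequalities are derived through an auxiliary functional, in three cases:

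- for $p<1$, by direct variation;
- for $p>1$, by a deformation and a topological argument on a Nehari manifold;
- for $p=1$, by a limiting procedure.

Openness is then deduced from the Lipschitz theorem of [2], which uses blow-up analysis and the Caffarelli–Jerison–Kenig monotonicity formula.

Caffarelli and Lin [4] treat $p=1$ through the regularity of maps into a singular space. More general costs are treated in [5] through strongly competing systems. In the plane, openness also follows from a compactness theorem special to that dimension [6]. For related segregation systems, Hölder continuity is obtained by oscillation decay in [7]. The survey [8, §2.3] describes the standard route to open minimizers, through Lipschitz continuity.

Two works are closer in method to this one. Andrade, Moreira dos Santos, Santos and Tavares [9] study $p=1$ with a volume constraint. They vary the Rayleigh quotients directly, and they observe that (I) makes every point a Lebesgue point. For a different segregation model, Kow and Wu [10] obtain continuity from properties of subharmonic functions and Kato's inequality.

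### What is new

The contribution is a complete elementary proof of Theorem A, given in Section 2. It rests on two observations.

1. Under the normalization $\int u_i^2=\mu_i^{p-1}$, the competitors of [1, 2] change each Rayleigh quotient by only $O(t)$, and the first-order change of the cost is an explicit quadratic expression. One Taylor expansion then proves (II) for every $p$. This replaces the auxiliary functional, the Nehari manifold, the topological argument and the limit $p\to1$.
2. By (I), $u_i$ is upper semicontinuous. By (II), $\hat u_i$ is lower semicontinuous. Averaging the identity $\sum_ju_j=\max_ju_j$ shows that $u_i=\hat u_i^{\,+}$ at *every* point, so $u_i$ is continuous. This replaces the regularity theory of [2].

We claim no priority for the competitors, or for the general idea of obtaining continuity from potential theory.

Section 3 is not needed for Theorem A. It recovers interior Lipschitz continuity without a monotonicity formula, and it reproves the theorem on the Fučík spectrum [1, Theorem 1.2].

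### Background facts

For Theorem A we use Rellich's theorem, the variational characterization of $\lambda_1$, and the following textbook facts.

**(S)** The map $v\mapsto v^+$ is continuous on $H^1(\Omega)$ and preserves $H^1_0(\Omega)$. One has $\nabla v^+=\mathbf 1_{\{v>0\}}\nabla v$, and $\nabla v=0$ a.e. on $\{v=0\}$.

**(M)** Let $D$ be open, $f\in L^1_{\rm loc}(D)$ and $\Delta f\ge0$ as a distribution. Then the average $A_rf(x)$ of $f$ over $B_r(x)\Subset D$ is nondecreasing in $r$. (Mollify and apply the classical mean value inequality.) Since $A_rf$ is continuous in $x$, the limit $\lim_{r\downarrow0}A_rf$ exists everywhere in $[-\infty,\infty)$ and is upper semicontinuous. It equals $f$ a.e. by Lebesgue's differentiation theorem. In particular, $f$ is locally essentially bounded above.

## 2. Proof of Theorem A

Let $\mathcal A$ be the set of $k$-tuples $v=(v_1,\dots,v_k)$ of nonzero, nonnegative functions in $H^1_0(\Omega)$ with $v_iv_j=0$ a.e. for $i\neq j$. Put
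$$R(f)=\frac{\int|\nabla f|^2}{\int f^2},\qquad E(v)=\sum_jR(v_j)^p .$$

The functional $E$ attains its minimum on $\mathcal A$. Indeed, a minimizing sequence with $L^2$-normalized components is bounded in $H^1_0$. A subsequence converges weakly in $H^1_0$, strongly in $L^2$ and a.e. Its limit lies in $\mathcal A$ and is a minimizer by lower semicontinuity.

Multiplying the components by positive constants does not change $E$. Hence any minimizer can be normalized as in the next lemma.

**Lemma 1.** *Let $u$ minimize $E$ on $\mathcal A$, put $\mu_j=R(u_j)$, and suppose that $\int u_j^2=\mu_j^{p-1}$ for all $j$. Then (I) and (II) hold.*

*Proof.* Fix $0\le\varphi\in C_c^\infty(\Omega)$ and put
$$Q_j(f)=\int\big(|\nabla f|^2-\mu_jf^2\big),\qquad b_j=\int\big(\nabla u_j\cdot\nabla\varphi-\mu_ju_j\varphi\big).$$
Then $Q_j(u_j)=0$. We must show that $b_j\le0$ and $b_i\ge\sum_{j\ne i}b_j$. Throughout, $t>0$ is small.

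Let $v_j=(u_j-t\varphi)^+$. Then
$$|\nabla v_j|\le|\nabla(u_j-t\varphi)|,\qquad |v_j^2-(u_j-t\varphi)^2|\le t^2\varphi^2. \tag{1}$$
Replacing the single component $u_j$ by $v_j$ gives an element of $\mathcal A$, so $R(v_j)\ge\mu_j$. Therefore
$$0\le Q_j(v_j)\le Q_j(u_j-t\varphi)+O(t^2)=-2tb_j+O(t^2).$$
This proves $b_j\le0$. It also shows that $Q_j(v_j)=O(t)$.

Now fix $i$. Keep these $v_j$ for $j\ne i$, and redefine $v_i=(\hat u_i+t\varphi)^+$. At almost every point at most one $u_j$ is nonzero, so $\sum_{j\ne i}v_j=(\hat u_i+t\varphi)^-$. Hence $v\in\mathcal A$, and by (S),
$$\sum_j|\nabla v_j|^2=|\nabla(\hat u_i+t\varphi)|^2=\sum_j|\nabla u_j|^2+2t\,\nabla\hat u_i\cdot\nabla\varphi+t^2|\nabla\varphi|^2. \tag{2}$$
Moreover, $v_i=u_i+t\varphi$ where $u_i>0$, and $0\le v_i\le t\varphi$ elsewhere. Thus
$$|v_i^2-(u_i+t\varphi)^2|\le t^2\varphi^2. \tag{3}$$
Combining (1), (2) and (3) gives
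$$\sum_jQ_j(v_j)=2t\Big(b_i-\sum_{j\ne i}b_j\Big)+O(t^2). \tag{4}$$
The terms with $j\ne i$ on the left are $O(t)$, so $Q_i(v_i)=O(t)$ as well.

For every $j$ we have $\int v_j^2=\mu_j^{p-1}+O(t)$, and hence
$$R(v_j)-\mu_j=\frac{Q_j(v_j)}{\int v_j^2}=\mu_j^{1-p}Q_j(v_j)+O(t^2).$$
Taylor's formula now gives $R(v_j)^p-\mu_j^p=p\,Q_j(v_j)+O(t^2)$. Summing over $j$ and using (4),
$$0\le E(v)-E(u)=2pt\Big(b_i-\sum_{j\ne i}b_j\Big)+O(t^2).$$
Divide by $t$ and let $t\downarrow0$. ∎

**Lemma 2.** *If $u\in\mathcal A$ satisfies (I) and (II) with constants $\mu_j>0$, then each $u_i$ has a continuous representative in $\Omega$.*

*Proof.* By (I), the function $e^{\sqrt{\mu_i}\,y}u_i(x)$ has nonnegative Laplacian in $\Omega\times\mathbb R$. By (M), each $u_i$ is locally bounded. So on any ball $B\Subset\Omega$, (I) and (II) show that
$$u_i+C|x|^2\qquad\text{and}\qquad-\hat u_i+C|x|^2$$
have nonnegative Laplacians when $C$ is large.

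By (M), we may therefore redefine $u_i(x)=\lim_{r\downarrow0}A_ru_i(x)\in[0,\infty)$ at every $x\in\Omega$, and then $u_i$ is upper semicontinuous. Averaging is linear, so $\hat u_i=u_i-\sum_{j\ne i}u_j$ is also the limit of its averages at every point. By (M) again, $\hat u_i$ is lower semicontinuous.

The function $M=\max_ju_j$ is upper semicontinuous and equals $\sum_ju_j$ a.e. Hence, at every $x\in\Omega$,
$$\sum_ju_j(x)=\lim_{r\downarrow0}A_rM(x)\le M(x)=\max_ju_j(x).$$
So at most one $u_j(x)$ is nonzero, and $u_i=\hat u_i^{\,+}$ everywhere. The left side of this identity is upper semicontinuous and the right side is lower semicontinuous. ∎

The last lemma is standard. We include its proof for completeness.

**Lemma 3.** *If $0\le f\in H^1_0(\Omega)\cap C(\Omega)$ and $\omega$ is a connected component of $\{f>0\}$, then $f|_\omega\in H^1_0(\omega)$.*

*Proof.* Take $\psi_n\in C_c^\infty(\Omega)$ with $\psi_n\to f$ in $H^1(\Omega)$. By (S), the functions $g_n=(\min(f,\psi_n)-1/n)^+$ converge to $f$ in $H^1(\Omega)$. The restriction $g_n|_\omega$ vanishes outside $\omega\cap\{f\ge1/n\}\cap\operatorname{supp}\psi_n$. This set is compact, because $\omega$ is relatively closed in $\{f>0\}$. Thus $g_n|_\omega\in H^1_0(\omega)$, and we let $n\to\infty$. ∎

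**Proof of Theorem A.** The first eigenfunctions of any $(\omega_i)\in\mathcal P_k$ form an element of $\mathcal A$. Therefore
$$\min_{\mathcal A}E\le\sum_i\lambda_1(\omega_i)^p. \tag{5}$$

Let $u$ be a minimizer of $E$, normalized as in Lemma 1. By Lemmas 1 and 2 it is continuous, so the sets $\{u_i>0\}$ are open, nonempty and disjoint. Choose a connected component $\omega_i$ of each. Then $(\omega_i)\in\mathcal P_k$.

By Lemma 3 and density, we may test (I) with $u_i\mathbf 1_{\omega_i}\in H^1_0(\omega_i)$. This gives
$$\lambda_1(\omega_i)\le R(u_i\mathbf 1_{\omega_i})\le R(u_i).$$
So equality holds in (5) for this partition, and it is optimal.

It follows that every optimal partition gives equality in (5). Its rescaled eigenfunctions $\mu_i^{(p-1)/2}\phi_i$ therefore minimize $E$, and they have the normalization of Lemma 1. Hence they satisfy (I) and (II). ∎

## 3. Two complements

### 3.1. Lipschitz continuity

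The proofs in [1, 2, 4] also yield Lipschitz continuity. Once continuity is known, the interior estimate follows by comparing $u$ with its translates. This device is familiar from harmonic maps into nonpositively curved spaces [11]. Here we apply it directly to (I) and (II).

**Proposition B.** *Under the hypotheses of Lemma 2, each $u_i$ is locally Lipschitz in $\Omega$.*

*Proof.* Let $\Lambda=\max_j\mu_j$ and $v=u(\cdot+h)$. On $D=\Omega\cap(\Omega-h)$, consider the continuous function $d=\sum_j|u_j-v_j|$.

Suppose $d(x)>0$. After exchanging $u$ and $v$ if necessary, there is an $i$ with $u_i>v_i\ge0$ near $x$. There $u_j=0$ for $j\ne i$, so $d=u_i-\hat v_i$. By (I) for $u$ and (II) for $v$,
$$-\Delta d\le\mu_i(u_i-v_i)+\sum_{j\ne i}\mu_jv_j\le\Lambda d\qquad\text{near }x.$$
So the continuous function $F(x,y)=e^{\sqrt\Lambda\,y}d(x)\ge0$ is subharmonic where it is positive. At its zeros the sub-mean-value inequality is trivial. Hence $F$ is subharmonic in $D\times\mathbb R$.

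If $\operatorname{dist}(x,\partial\Omega)>2\rho$ and $|h|<\rho$, the mean value inequality at $(x,0)$ gives
$$d(x)\le C\int_{B_\rho(x)}d\le C|h|\sum_j\int_\Omega|\nabla u_j|,\qquad C=C(N,\Lambda,\rho).\qquad∎$$

### 3.2. The first Fučík curve

Assume now that $\Omega$ is connected and $k=2$. For $r>0$, put
$$c(r)=\inf_{\mathcal P_2}\max\{r\lambda_1(\omega_1),\lambda_1(\omega_2)\},$$
and consider the problem
$$-\Delta u=\frac\mu r\,u^+-\mu\,u^-,\qquad u\in H^1_0(\Omega). \tag{6}$$
Nonzero solutions of one sign give only the trivial points of the Fučík spectrum, where $\mu/r$ or $\mu$ equals $\lambda_1(\Omega)$. The following statement therefore contains [1, Theorem 1.2].

**Theorem C.** *The number $c(r)$ is the least $\mu$ for which (6) has a sign-changing solution. For every such solution with $\mu=c(r)$, the sets $\{u>0\}$ and $\{u<0\}$ are connected, and their first eigenvalues are $c(r)/r$ and $c(r)$. Both numbers exceed $\lambda_1(\Omega)$.*

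As in the mountain-pass approach of [12], we deform a path joining a nonnegative function to a nonpositive one. Here the deformation is a single application of $(-\Delta)^{-1}$.

*Proof.* By the compactness argument of Section 2, the minimum
$$m=\min_{\mathcal A}\max\{rR(v_1),R(v_2)\}>0$$
is attained. Taking first eigenfunctions as competitors shows that $m\le c(r)$. Put $\mu_1=m/r$ and $\mu_2=m$, and let $Q_j(f)=\int(|\nabla f|^2-\mu_jf^2)$.

*Step 1. If $(v_1,v_2)$ attains $m$, then $w_s=(1-s)v_1-sv_2$ solves (6) with $\mu=m$ for some $s\in(0,1)$.*

For $s\in[0,1]$, let $z_s\in H^1_0(\Omega)$ solve $-\Delta z_s=\mu_1w_s^+-\mu_2w_s^-$. We need $z_s=w_s$ for some $s\in(0,1)$. By the strong maximum principle, $z_0>0>z_1$ a.e. Since $w_0$ and $w_1$ vanish on sets of positive measure, $z_s\ne w_s$ for $s=0,1$. Suppose that $z_s\neq w_s$ for all $s\in[0,1]$.

Put $G(\tau)=\mu_1(\tau^+)^2+\mu_2(\tau^-)^2$ and
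$$J(w)=Q_1(w^+)+Q_2(w^-)=\int|\nabla w|^2-\int G(w).$$
Then $J(w_s)\le0$. The convexity of $G$ and the equation for $z_s$ give
$$\int G(z_s)\ge\int G(w_s)+2\int\nabla z_s\cdot\nabla(z_s-w_s).$$
Consequently
$$J(z_s)\le J(w_s)-\int|\nabla(z_s-w_s)|^2<0 .$$

The continuous function $s\mapsto Q_1(z_s^+)-Q_2(z_s^-)$ equals $J(z_0)<0$ at $s=0$ and $-J(z_1)>0$ at $s=1$. At one of its zeros,
$$Q_1(z_s^+)=Q_2(z_s^-)=\tfrac12J(z_s)<0.$$
Then $(z_s^+,z_s^-)\in\mathcal A$ and $\max\{rR(z_s^+),R(z_s^-)\}<m$, a contradiction.

*Step 2. The least value of $\mu$ is $c(r)=m$.*

Let $u$ be a sign-changing solution of (6) for some $\mu$. It is continuous by interior elliptic regularity. Let $\omega_1$ and $\omega_2$ be components of $\{u>0\}$ and $\{u<0\}$.

By Lemma 3, $|u|$ restricts to a positive Dirichlet eigenfunction of each $\omega_i$. A positive eigenfunction cannot be orthogonal to the first one, so
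$$\lambda_1(\omega_1)=\mu/r,\qquad\lambda_1(\omega_2)=\mu .$$
Both numbers exceed $\lambda_1(\Omega)$, because a first eigenfunction of $\Omega$ cannot vanish on a nonempty open set. We also obtain $m\le c(r)\le\mu$. By Step 1 the value $\mu=m$ occurs. So $c(r)=m$, and this is the least value.

*Step 3. Connectedness.*

Take $\mu=m$ in Step 2. Testing (6) with $u^-$ gives $R(u^-)=m$, so the pair $(u\mathbf 1_{\omega_1},u^-)$ attains $m$. By Step 1 and positive homogeneity, $a\,u\mathbf 1_{\omega_1}-u^-$ solves (6) for some $a>0$.

Subtracting its equation from that of $u$, we find that $g=u^+-a\,u\mathbf 1_{\omega_1}$ solves $-\Delta g=\mu_1g$ in $\Omega$. Thus $g$ is real analytic. It vanishes on the nonempty open set $\{u<0\}$, so $g\equiv0$. Hence $\{u>0\}=\omega_1$. In the same way, $\{u<0\}=\omega_2$. ∎
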